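\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\dom{\mathop{\mathrm{Dom}}\nolimits}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\Sym{\mathop{\mathrm{Sym}}\nolimits}
\def\eppa{\mathop{\mathrm{eppa}}\nolimits}
\def\str#1{\mathbf {#1}}

\begin{document}

\title{EPPA numbers of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are 3-uniform hypergraphs on $n$ vertices all of whose
EPPA-witnesses have $2^{\Omega(n^2/\log n)}$ vertices. This solves the problem,
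posed by Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y, of improving
the order of the exponent in their lower bound $2^{\Omega(n\log n)}$. Valuation
functions give witnesses with $2^{O(n^2)}$ vertices, so the worst case is
$2^{n^{2-o(1)}}$.

The same authors asked for a lower bound $2^{\Omega(n^2)}$. For 3-uniform
hypergraphs we miss it by the logarithmic factor in the exponent. For every
higher uniformity we prove $2^{\omega(n^2)}$. The proofs are elementary and
self-contained.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{partial automorphism} of a finite structure $\str A$ is an isomorphism
between two of its induced substructures. An \emph{EPPA-witness} for $\str A$ is
a finite structure $\str B$ in which $\str A$ is an induced substructure and each
partial automorphism of $\str A$ is the restriction of an automorphism. (EPPA
stands for the \emph{extension property for partial automorphisms}.) We refer to
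$k$-uniform hypergraphs as \emph{$k$-graphs}. The \emph{EPPA number} $\eppa_k(n)$
is the least $N$ such that every $k$-graph on $n$ vertices has an EPPA-witness
which is a $k$-graph on at most $N$ vertices. Logarithms are binary. Our main
result is the lower bound in the following theorem.

\begin{theorem}\label{thm:three}
We have
$$2^{\left(\frac13-o(1)\right)\frac{n^2}{\log n}}\leq \eppa_3(n)\leq n2^{\binom{n-1}{2}}.$$
In particular, $\eppa_3(n)=2^{n^{2-o(1)}}$.
\end{theorem}

Hrushovski~\cite{Hru92} proved that finite graphs have EPPA-witnesses and asked
how small these can be. For hypergraphs, existence is due to Herwig~\cite{Her95},
and Herwig and Lascar~\cite{HL00} gave the bound $2^{O(n^k)}$. Evans, Hubi\v cka,
Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN20}, building on work of Hodkinson and
Otto~\cite{HO03}, constructed witnesses from \emph{valuation functions}. Their
construction, extended to higher arities in~\cite{HKN22}, gives
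$\eppa_k(n)\leq n2^{\binom{n-1}{k-1}}$.

Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y~\cite{BCHK25} showed that
for graphs this is optimal up to a polynomial factor. For 3-graphs they obtained
the lower bound $2^{\Omega(n\log n)}$~\cite[Observation~4.24]{BCHK25}, which to
our knowledge has not been improved. They asked whether some 3-graphs on
arbitrarily many vertices $n$ require $c^{n^2}$ vertices for a constant
$c>1$~\cite[Question~4.25]{BCHK25}. They also singled out the problem of proving
a lower bound $2^{\omega(n\log n)}$ for any uniformity at all.

Theorem~\ref{thm:three} solves the second problem and shows that $2$ is the
correct power of $n$ in the exponent. It does not answer Question~4.25 as stated,
because a factor $\log n$ remains. For every higher uniformity we exceed the
bound asked for there:

\begin{theorem}\label{thm:higher}
We have
$$\eppa_4(n)\geq 2^{\left(\frac13-o(1)\right)\frac{n^2\log n}{\log\log n}}$$
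and, for every fixed $k\geq 5$,
$$\eppa_k(n)\geq 2^{\left(\frac1{24}-o(1)\right)n^2\log n}.$$
\end{theorem}

Three features of these results are worth pointing out.
\begin{enumerate}
\item The earlier lower bounds apply one extension of each partial automorphism
to a vertex and count the images. There are only $2^{O(n\log n)}$ partial
automorphisms, so such a count cannot give our bounds.
\item The examples are simple. The one for Theorem~\ref{thm:three} is a complete
tripartite 3-graph together with isolated vertices.
\item Together, the theorems give $\log\eppa_3(n)=o(\log\eppa_4(n))$. So 4-graphs
need substantially larger witnesses than 3-graphs.
\end{enumerate}

\medskip

The proof also bounds the number of symmetries that a witness must have.

\begin{definition}
Let $\str B$ be an EPPA-witness for $\str A$. An \emph{extending group} is a
subgroup of $\Aut(\str B)$ containing an extension of every partial automorphism
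of $\str A$.
\end{definition}

\begin{theorem}\label{thm:groups}
For every $n$ there is a 3-graph on $n$ vertices such that every extending group
of every EPPA-witness for it has order at least
$2^{\left(\frac16-o(1)\right)n^3/\log n}$.
\end{theorem}

Valuation functions give extending groups of order $2^{O(n^3)}$, so the power of
$n$ is again correct.

\medskip

In the construction of~\cite{EHKN20}, the
relation between vertices is read off by comparing bits of their valuation
functions. A single bit says nothing, because it can be \emph{flipped} together
with its partner. We show that every witness behaves similarly. In our example, a
pair of vertices determines a valuation function on a set $Y$ of linear size. This
function can be changed while each of the two vertices stays in its orbit under
the pointwise stabiliser of $Y$. The two vertices therefore share $\Omega(n)$ bits
of information.

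In the valuation construction, different pairs share different bits. The main step
is to prove an approximate version of this for an arbitrary small witness. We do
it by doubling the two sides of a complete bipartite set of pairs in turn.

Several ingredients are known. Lemma~\ref{lem:flip} is a version for pairs of
Hrushovski's counting argument~\cite{Hru92} (see also~\cite[Lemma~3.2]{BCHK25}).
Logarithms of orbit sizes are well known to behave like entropies~\cite{CY02}.
Entropy inequalities are the standard tool for bounding the size of shares in
secret sharing, as in the work of Csirmaz~\cite{Csi97}, and
Williamson~\cite{Wil26} has recently combined them with averaging.
Lemma~\ref{lem:average} is a form of the familiar fact that conditioning on a
random number of variables makes correlations small~\cite{Mon08,RT12}.

\section{Notation and preliminaries}
Hypergraphs are denoted by $\str A,\str B$ and their vertex sets by $A,B$. We
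write $[n]=\{1,\ldots,n\}$, and $\binom Yr$ is the set of $r$-element subsets of
$Y$. If a group $G$ acts on $B$ and $S\subseteq B$, then $G_{(S)}$ is the
pointwise stabiliser of $S$.

\subsection{Valuation functions}
The following upper bound is known~\cite{EHKN20,HKN22}. We recall the proof.

\begin{prop}\label{prop:upper}
Every $k$-graph $\str A$ on $n$ vertices has an EPPA-witness with
$n2^{\binom{n-1}{k-1}}$ vertices and an extending group of order at most
$n!\,2^{(k-1)\binom nk}$.
\end{prop}
\begin{proof}
Let $A=[n]$. The vertices of $\str B$ are the pairs $(x,\xi)$, where $x\in A$ and
$\xi$ is a function from $\{e\in\binom Ak: x\in e\}$ to $\mathbb Z_2$. Vertices
$(x_1,\xi_1),\ldots,(x_k,\xi_k)$ form a hyperedge if $e=\{x_1,\ldots,x_k\}$ has
$k$ elements and $\sum_i\xi_i(e)=1$. We embed $\str A$ by $x\mapsto(x,\xi_x)$,
where $\xi_x(e)=1$ if and only if $e$ is a hyperedge of $\str A$ and $x=\min e$.

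Take $\pi\in\Sym(A)$ and elements $\varepsilon(x,e)\in\mathbb Z_2$, for
$x\in e\in\binom Ak$, such that $\sum_{x\in e}\varepsilon(x,e)=0$ for each $e$.
The map $(x,\xi)\mapsto(\pi(x),\xi')$ with $\xi'(\pi(e))=\xi(e)+\varepsilon(x,e)$
is an automorphism of $\str B$. These maps form a group of order at most
$n!\,2^{(k-1)\binom nk}$.

Given a partial automorphism $\varphi$ of $\str A$, extend it to $\pi\in\Sym(A)$
and put $\varepsilon(x,e)=\xi_x(e)+\xi_{\pi(x)}(\pi(e))$ for $x\in\dom(\varphi)$.
If $e\subseteq\dom(\varphi)$, then these values sum to zero, because $\varphi$
preserves hyperedges and non-hyperedges. Otherwise we choose the remaining values
so that the sum is zero. The resulting automorphism extends $\varphi$.
\end{proof}

\subsection{Sizes of orbits}
Let $\str B$ be an EPPA-witness for $\str A$ and let $G$ be an extending group,
for instance $G=\Aut(\str B)$. For $S\subseteq A$ put
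$$h(S)=\log\,[G:G_{(S)}].$$
This is the logarithm of the size of the orbit of a tuple enumerating $S$.

\begin{lemma}\label{lem:h}
For all $S,T\subseteq A$ and $x\in A$ the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{h:mono} $h(\emptyset)=0$, $h(\{x\})\leq\log|B|$, and
$h(S)\leq h(T)\leq\log|G|$ if $S\subseteq T$;
\item\label{h:sub} $h(S\cup T)+h(S\cap T)\leq h(S)+h(T)$;
\item\label{h:inv} $h(S)=h(T)$ if $S$ and $T$ induce isomorphic substructures of
$\str A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{h:mono} is immediate. For~\ref{h:sub}, note that
$G_{(S)}\cap G_{(T)}=G_{(S\cup T)}$ and $G_{(S)}G_{(T)}\subseteq G_{(S\cap T)}$.
Hence $|G_{(S)}|\,|G_{(T)}|\leq|G_{(S\cup T)}|\,|G_{(S\cap T)}|$.
In~\ref{h:inv}, some element of $G$ maps $S$ onto $T$, so $G_{(S)}$ and $G_{(T)}$
are conjugate.
\end{proof}

\section{Hypergraphs with large witnesses}\label{sec:construction}
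One construction gives all the lower bounds. For Theorem~\ref{thm:three} only the
case $d=2$, $r=w=1$ is needed, and the reader may wish to keep it in mind.

Fix integers $d\geq2$ and $r,s,w,\ell\geq1$, where $w=1$ if $d=2$. Fix also a
finite set $Y$ and \emph{valuation functions}
$\chi_1,\ldots,\chi_w\colon\binom Yr\to\{0,1\}$. Put $q=s(d-1+w)$. We define a
$(d+r)$-graph $\str A$ as follows:
\begin{enumerate}
\item The vertex set is the disjoint union of $Y$, a set $Z$ of size $\ell+q$,
sets $U_1,\ldots,U_{d-1}$ of size $s$, and the set $U_d=[s]\times[w]$.
\item The hyperedges are the sets $\{u_1,\ldots,u_{d-1},(x,j)\}\cup e$, where
$u_i\in U_i$, $(x,j)\in U_d$, $e\in\binom Yr$ and $\chi_j(e)=1$.
\end{enumerate}
Thus $|A|=|Y|+\ell+2q$, and the vertices of $Z$ are isolated.

Each $U_i$ is divided into $s$ \emph{blocks} of size $w_i$. For $i<d$ the blocks
are single vertices, so $w_i=1$. The blocks of $U_d$ are the sets
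$\{x\}\times[w]$, so $w_d=w$. A set $S\subseteq A\setminus Y$ is \emph{silent} if
it is disjoint from at least one $U_i$. In that case $Y\cup S$ contains no
hyperedge.

For $\pi\in\Sym(Y)$ define $\chi_j^\pi$ by $\chi_j^\pi(\pi(e))=\chi_j(e)$, and put
$$m=\log\bigl|\{(\chi_1^\pi,\ldots,\chi_w^\pi):\pi\in\Sym(Y)\}\bigr|.$$

For the rest of the section, $\str B$ is an arbitrary EPPA-witness for $\str A$,
$G$ is an extending group, and $h$ is defined as above. We first show that
valuations can be changed in $\str B$.

\begin{lemma}\label{lem:flip}
Let $S$ consist of a subset of $Z$ and one block of $U_i$ for each $3\leq i\leq d$.
Put $R=Y\cup S$, and let $u\in U_1$ and $v\in U_2$. Then
$$h(R\cup\{u\})+h(R\cup\{v\})-h(R)-h(R\cup\{u,v\})\geq m.$$
\end{lemma}
\begin{proof}
Put $K=G_{(R)}$. By the orbit--stabiliser theorem, the left-hand side equals
$$\log\frac{|Ku|\,|Kv|}{|K(u,v)|}.$$
It is therefore enough to find $2^m$ distinct $K$-orbits of size $|K(u,v)|$ in
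$Ku\times Kv$.

If $d=2$, put $C_1=\emptyset$. Otherwise, for $j\in[w]$, let $C_j$ consist of the
vertices of $S$ in $U_3\cup\dots\cup U_{d-1}$ and the vertex of $S\cap U_d$ with
second coordinate $j$. The \emph{valuation} of a pair $(u',v')\in B^2$ is the tuple
$(\eta_1,\ldots,\eta_w)$ of functions $\binom Yr\to\{0,1\}$ such that $\eta_j(e)=1$
if and only if $\{u',v'\}\cup C_j\cup e$ is a hyperedge of $\str B$. The valuation
is constant on $K$-orbits, and that of $(u,v)$ is $(\chi_1,\ldots,\chi_w)$.

Let $\pi\in\Sym(Y)$. The sets $S\cup\{u\}$ and $S\cup\{v\}$ are silent, so the
union of $\pi$ with the identity on either of them is a partial automorphism of
$\str A$. Hence there are $\alpha,\beta\in G$ which extend $\pi$ and fix $S$
pointwise, such that $\alpha(u)=u$ and $\beta(v)=v$. They both induce the same
permutation of $R$, so $\alpha\beta^{-1}\in K$. It follows that
$$\alpha(u,v)=(u,\alpha\beta^{-1}(v))\in Ku\times Kv.$$
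Since $\alpha(R)=R$, the element $\alpha$ normalises $K$. The orbit
$K\alpha(u,v)=\alpha K(u,v)$ thus has size $|K(u,v)|$. Its valuation is
$(\chi_1^\pi,\ldots,\chi_w^\pi)$. As $\pi$ varies we obtain $2^m$ different
valuations, and so at least $2^m$ different orbits.
\end{proof}

Next we look at silent sets. By Lemma~\ref{lem:h}\ref{h:inv}, there is a function
$f$ on $\{0,\ldots,\ell+q\}$ such that
$$h(Y\cup S)=f(|S|)\quad\text{for every silent $S$ with $|S|\leq\ell+q$.}$$
Each of these sizes is attained by a subset of $Z$. Put
$$\delta_j=f(j+1)-f(j),\qquad H=\delta_0,\qquad\sigma=H/\ell.$$
Lemma~\ref{lem:h}\ref{h:mono} and~\ref{h:sub}, applied to unions of $Y$ with
subsets of $Z$, give
\begin{equation}\label{eq:delta}
0\leq\delta_j\leq H\qquad\text{for }0\leq j<\ell+q.
\end{equation}
The number $H$ is what we shall bound from below.

\begin{lemma}\label{lem:H}
We have $\log|B|\geq H$ and $\log|G|\geq|Y|\cdot H$.
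\end{lemma}
\begin{proof}
Let $z\in Z$, so that $H=h(Y\cup\{z\})-h(Y)$. By Lemma~\ref{lem:h},
$H\leq h(\{z\})\leq\log|B|$. If $Y'\subseteq Y$ and $y\in Y\setminus Y'$, then
neither $Y'\cup\{y\}$ nor $Y'\cup\{z\}$ contains a hyperedge. So
Lemma~\ref{lem:h}\ref{h:inv} and~\ref{h:sub} give
$$h(Y'\cup\{y\})-h(Y')=h(Y'\cup\{z\})-h(Y')\geq H.$$
Adding the vertices of $Y$ one at a time, we get $\log|G|\geq h(Y)\geq|Y|\cdot H$.
\end{proof}

Averaging over the number of isolated vertices makes $f$ close to linear. Put
$$F(j)=\frac1\ell\sum_{t=0}^{\ell-1}f(t+j)\qquad\text{for }0\leq j\leq q.$$

\begin{lemma}\label{lem:average}
If $j\geq0$, $b\geq1$ and $j+2b\leq q$, then
$$2F(j+b)-F(j)-F(j+2b)\leq b^2\sigma.$$
\end{lemma}
\begin{proof}
Put $\Delta(i)=F(i+1)-F(i)=\frac1\ell\sum_{t=0}^{\ell-1}\delta_{t+i}$. For
$0\leq i\leq q-2$, by~\eqref{eq:delta},
$$\Delta(i)-\Delta(i+1)=\frac{\delta_i-\delta_{i+\ell}}{\ell}\leq\sigma.$$
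The expression in the lemma equals
$\sum_{i=j}^{j+b-1}\bigl(\Delta(i)-\Delta(i+b)\bigr)$, and each of these $b$ terms
is at most $b\sigma$.
\end{proof}

We now compare general sets with silent sets of the same size. Let
$\bar a=(a_1,\ldots,a_d)\in\{0,\ldots,s\}^d$ and put
$\|\bar a\|=\sum_iw_ia_i\leq q$. For $0\leq t<\ell$, let $S_{t,\bar a}$ consist of
$t$ vertices of $Z$ and $a_i$ blocks of $U_i$ for each $i$. By
Lemma~\ref{lem:h}\ref{h:inv}, the value $h(Y\cup S_{t,\bar a})$ does not depend on
which vertices and blocks are chosen. Put
$$g(\bar a)=\frac1\ell\sum_{t=0}^{\ell-1}h(Y\cup S_{t,\bar a}).$$
If some $a_i$ is zero, then all the sets $S_{t,\bar a}$ are silent, and so
\begin{equation}\label{eq:silent}
g(\bar a)=F(\|\bar a\|).
\end{equation}
For $\bar a\in[s]^d$ we define
$$D(\bar a)=F(\|\bar a\|)-g(\bar a)\qquad\text{and}\qquad
\theta(\bar a)=\frac{D(\bar a)}{a_1a_2\cdots a_d}.$$
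One can think of $\theta(\bar a)$ as the number of bits spent on each $d$-tuple of
blocks. The following proposition says that it starts large, decreases slowly, and
ends small.

\begin{prop}\label{prop:main}
Let $\bar a\in[s]^d$.
\begin{enumerate}[label=(\alph*)]
\item\label{p:start} $\theta(1,\ldots,1)\geq m-\sigma$.
\item\label{p:double} If $2a_i\leq s$ and $\bar a'$ is obtained from $\bar a$ by
doubling $a_i$, then
$$\theta(\bar a')\geq\theta(\bar a)-\frac{(w_ia_i)^2}{2a_1a_2\cdots a_d}\,\sigma.$$
\item\label{p:end} $\theta(\bar a)\leq H/(a_2\cdots a_d)$.
\end{enumerate}
\end{prop}
\begin{proof}
For~\ref{p:start}, put $j=\|(1,\ldots,1)\|-2$ and apply Lemma~\ref{lem:flip} with
$S=S_{t,(0,0,1,\ldots,1)}$. The sets $S$, $S\cup\{u\}$ and $S\cup\{v\}$ are silent
and $|S|=t+j$. Hence
$$2f(t+j+1)-f(t+j)-h(Y\cup S_{t,(1,\ldots,1)})\geq m.$$
Averaging over $t$ gives $2F(j+1)-F(j)-g(1,\ldots,1)\geq m$. By
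Lemma~\ref{lem:average} with $b=1$,
$$D(1,\ldots,1)\geq m-\bigl(2F(j+1)-F(j)-F(j+2)\bigr)\geq m-\sigma.$$

\medskip

For~\ref{p:double}, let $\bar a^0$ be obtained from $\bar a$ by replacing $a_i$
with $0$. Put $j=\|\bar a^0\|$ and $b=w_ia_i$, so that $\|\bar a\|=j+b$ and
$\|\bar a'\|=j+2b\leq q$. For each $t$, take two choices of $Y\cup S_{t,\bar a}$
which agree outside $U_i$ and are disjoint inside $U_i$. Their union is a choice of
$Y\cup S_{t,\bar a'}$ and their intersection is a choice of $Y\cup S_{t,\bar a^0}$.
We apply Lemma~\ref{lem:h}\ref{h:sub}, average over $t$ and use~\eqref{eq:silent}
for $\bar a^0$. This gives
$$g(\bar a')+F(j)\leq2g(\bar a).$$
By Lemma~\ref{lem:average},
\begin{align*}
D(\bar a')&\geq F(j+2b)+F(j)-2g(\bar a)\\
&=2D(\bar a)-\bigl(2F(j+b)-F(j)-F(j+2b)\bigr)\geq2D(\bar a)-b^2\sigma.
\end{align*}
It remains to divide by $2a_1a_2\cdots a_d$.

\medskip

For~\ref{p:end}, the monotonicity of $h$ and~\eqref{eq:silent} give
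$$g(\bar a)\geq g(0,a_2,\ldots,a_d)=F(\|\bar a\|-a_1).$$
Thus $D(\bar a)\leq F(\|\bar a\|)-F(\|\bar a\|-a_1)\leq a_1H$ by~\eqref{eq:delta}.
\end{proof}

\section{Proofs of the main results}
It remains to choose the parameters and an order in which to double the
coordinates. Throughout, $n$ is large, $|Y|=(\frac12-o(1))n$ and $q=o(n)$. We
always take
$$\ell=n-|Y|-2q=\left(\tfrac12-o(1)\right)n,$$
so that $\str A$ has exactly $n$ vertices. The \emph{cost} of a doubling is the
term subtracted in Proposition~\ref{prop:main}\ref{p:double}.

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:groups}]
The upper bound in Theorem~\ref{thm:three} is Proposition~\ref{prop:upper}. For
the lower bounds take $d=2$, $r=w=1$ and $|Y|=\lfloor n/2\rfloor$. Let $\chi_1$
take the value $1$ on exactly $\lfloor|Y|/2\rfloor$ vertices of $Y$. Then
$$m=\log\binom{|Y|}{\lfloor|Y|/2\rfloor}=\left(\tfrac12-o(1)\right)n.$$
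Let $s=2^p$ be the largest power of two not exceeding $n/\sqrt{\log n}$. Then
$q=2s=o(n)$ and $p=(1-o(1))\log n$.

The two doublings
$$(a,a)\to(2a,a)\to(2a,2a)$$
cost $\sigma/2$ and $\sigma/4$, whatever the value of $a$. After $p$ such rounds,
Proposition~\ref{prop:main} gives
$$\frac Hs\geq\theta(s,s)\geq m-\left(1+\frac{3p}4\right)\frac H\ell.$$
Therefore
$$m\leq H\left(\frac1s+\frac{1+3p/4}{\ell}\right)
=H\left(\frac32+o(1)\right)\frac{\log n}{n},$$
that is, $H\geq(\frac13-o(1))n^2/\log n$. Both theorems now follow from
Lemma~\ref{lem:H}.
\end{proof}

With three coordinates to double, the costs form a convergent series.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
In both cases we take $d=3$, we let $w$ be a power of two with $w\leq2\log n$, and
we let $s$ be the largest power of two not exceeding $n^{2/3}$. Then $w\leq s$ and
$q=s(2+w)=o(n)$.

We first pass from $(1,1,1)$ to $(w,w,1)$ by $\log w$ rounds of the form
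$$(a,a,1)\to(2a,a,1)\to(2a,2a,1).$$
Each of them costs $3\sigma/4$. We then pass to $(s,s,s/w)$ by rounds of the form
$$(wa,wa,a)\to(2wa,wa,a)\to(2wa,2wa,a)\to(2wa,2wa,2a).$$
In each of these three doublings the relevant product $w_ia_i$ equals $wa$, so the
round costs $(\frac12+\frac14+\frac18)\sigma/a$. As $a$ runs through distinct powers
of two, these rounds cost at most $2\sigma$ altogether. By
Proposition~\ref{prop:main},
$$\frac{Hw}{s^2}\geq\theta(s,s,s/w)\geq m-\left(3+\frac34\log w\right)\frac H\ell.$$
Since $w/s^2=o(1/n)$, we obtain
\begin{equation}\label{eq:three}
m\leq\frac Hn\left(6+\frac32\log w\right)(1+o(1)).
\end{equation}

\medskip

For $k=4$ take $r=1$ and $|Y|=\lfloor n/2\rfloor$, and let $w$ be the least power
of two with $2^w\geq|Y|$. Choose $\chi_1,\ldots,\chi_w$ so that the map
$y\mapsto(\chi_1(\{y\}),\ldots,\chi_w(\{y\}))$ is injective on $Y$. Distinct
permutations of $Y$ then give distinct tuples of valuation functions, and so
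$m=\log(|Y|!)=(\frac12-o(1))n\log n$. As $\log w=(1+o(1))\log\log n$,
inequality~\eqref{eq:three} gives
$$H\geq\left(\frac13-o(1)\right)\frac{n^2\log n}{\log\log n}.$$

\medskip

For $k\geq5$ take $r=k-3\geq2$, $w=1$ and $|Y|=r\lfloor n/(2r)\rfloor$. Let
$\chi_1$ be the indicator function of a partition of $Y$ into sets of size $r$.
Then $2^m$ is the number of such partitions, and so
$$m=\log\frac{|Y|!}{(r!)^{|Y|/r}(|Y|/r)!}
=\left(1-\frac1r-o(1)\right)|Y|\log|Y|\geq\left(\frac14-o(1)\right)n\log n.$$
Now~\eqref{eq:three} gives $H\geq(\frac1{24}-o(1))n^2\log n$. In both cases
Lemma~\ref{lem:H} completes the proof.
\end{proof}

\section{Remarks}
\begin{remark}
We made no assumption about the witness. The lower bounds therefore also hold for
witnesses with additional properties, such as coherence, and in every subclass of
$k$-graphs containing our examples. For instance, Theorem~\ref{thm:three} gives the
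same lower bound for 3-graphs which omit the complete 3-graph on four vertices.
\end{remark}

\begin{remark}
The factor $\log n$ in Theorem~\ref{thm:three} cannot be removed by a better use
of Proposition~\ref{prop:main} for the same hypergraph. Let $d=2$ and
$2\leq s\leq\ell$, and consider the function
$$\theta_0(a_1,a_2)=\frac\sigma3\log\frac{2s}{a_1+a_2}.$$
Doubling $a_1$ decreases it by at most
$\sigma a_1/(3a_2\ln2)\leq\sigma a_1/(2a_2)$, and similarly for $a_2$. Moreover,
$\theta_0(a_1,a_2)\leq\sigma s/a_2\leq H/a_2$. So $\theta_0$ satisfies all three
parts of the proposition with $m=\frac\sigma3\log s$, that is, with
$H=3\ell m/\log s$.
\end{remark}

\begin{remark}
For $k\geq5$, Theorem~\ref{thm:higher} reaches the limit of our method up to the
constant in the exponent. The reason is the one found by Csirmaz~\cite{Csi97} for
secret sharing. On the subsets of an $n$-element set, define
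$$h_0(S)=\log(n!)\sum_{j=0}^{|S|-1}(n-j).$$
This function is monotone and submodular, and it depends only on $|S|$. It
satisfies the inequality of Lemma~\ref{lem:flip} for every $R$ and all distinct
$u,v\notin R$, even with $m=\log(n!)$. On single vertices it takes the value
$n\log(n!)=O(n^2\log n)$. A stronger lower bound must therefore use properties of
finite groups beyond Lemmas~\ref{lem:h} and~\ref{lem:flip}.
\end{remark}

The case $k=3$ of the following question is essentially Question~4.25
of~\cite{BCHK25}. For $k\geq4$ even the power of $n$ is unknown.

\begin{question}
Is $\log\eppa_k(n)=\Theta(n^{k-1})$ for every fixed $k\geq3$?
\end{question}

\end{document}
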